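\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Sails in higher dimensions and obstructions to
minimal stratifications with smooth walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga cut the complexified complement of a real line
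arrangement into the least possible number of contractible strata,
using closed, pairwise transverse hypersurfaces called sails.
We attach sails to any tree on the hyperplanes of a real arrangement
in $\bR^\ell$. We prove that the pieces indexed by fewer than $\ell$
sails are all contractible manifolds if and only if each contains a
chamber. In that case they give an explicit minimal stratification
in which every stratum has smooth closure.

We also show that no construction of this kind works for all
arrangements. For every $\ell\geq 3$ there is a real arrangement
in $\bR^\ell$ that has no minimal stratification whose
codimension one strata have smooth closures. For $\ell=2$,
Yoshinaga's theorem fails for an arrangement of seven complex lines.
\end{abstract}

\section{Introduction}

By theorems of Dimca--Papadima \cite{DP} and Randell \cite{Ra}, the
complement $M(\scA)$ of a hyperplane arrangement in $\bC^\ell$ has
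the homotopy type of a CW complex with $b_k(M(\scA))$ cells of each
dimension $k$. For real arrangements the cells have been studied by
smooth \cite{Y07} and discrete \cite{SS,De} Morse theory, and
Adiprasito \cite{Ad} extended minimality to $2$-arrangements.

The dual problem is to divide $M(\scA)$ itself into contractible
manifolds, $b_k$ of them of codimension $k$. Ito and Yoshinaga
\cite{IY} did this for all real arrangements, but their partition
need not be a stratification. For $n$ real lines, Yoshinaga
\cite[Theorem 4.2]{Y} obtained a stratification of a very special
kind. It is cut out by $n$ closed smooth hypersurfaces, the sails,
which meet pairwise transversely and are given by simple formulas.
The smoothness and transversality of the sails are what produce his
short presentation of the fundamental group. The search for explicit
minimal stratifications with $\ell\geq3$ is raised in
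\cite[Remark 4.3]{Y}.

Call the closure of a codimension one stratum a \emph{wall}.
Our subject is how far Yoshinaga's theorem extends if the walls
are to remain smooth. We prove the following.
\begin{itemize}
\item The theorem holds in every dimension, and for any tree in
place of a linear order on the hyperplanes, provided that every
sign vector with fewer than $\ell$ sign changes comes from a
chamber. This condition is also necessary for the contractibility
statement (Theorem \ref{thm:main}). It can be met for every real
line arrangement, and for arbitrary translates of hyperplanes
whose normals lie on the moment curve.
\item For $\ell\geq3$ some hypothesis is unavoidable. Generic
sections of large braid arrangements have no minimal stratification
with smooth walls, whether semialgebraic or not, and even if the
walls may be tangent (Theorem \ref{thm:braid}).
\item For $\ell=2$ the real structure cannot be dropped
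(Theorem \ref{thm:maclane}).
\end{itemize}
This determines the fields and dimensions for which all arrangements
have a minimal stratification with smooth, pairwise transverse walls
(Corollary \ref{cor:range}).

The sails, and the method of reading a presentation from them, come
from \cite{Y}. Our proof of contractibility is different: it is an
induction on the tree. When the tree is a path, our condition on
signs is one that occurs in total positivity \cite{Ka,KW}.
Theorem \ref{thm:maclane} is a consequence of work of Rybnikov
\cite{Ry}. Theorem \ref{thm:braid} rests on the fact, proved below,
that a positive proportion of the pairs in any generating set of
minimal size of a pure braid group do not commute. A related earlier
result is the absence of conjugation-free geometric presentations
for certain arrangements \cite{EGT}; in our situation the
generators need not be meridians.

An example is given in \S\ref{sec:example} and notation is fixed in
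\S\ref{sec:notation}. The results are stated in \S\ref{sec:main}.
In \S\ref{sec:dual} we study the cell complex dual to a
stratification. Theorems \ref{thm:braid} and \ref{thm:maclane} are
proved in \S\ref{sec:obstruction}, and Theorem \ref{thm:main} in
\S\ref{sec:proof}.

\section{A three-dimensional example}
\label{sec:example}

\begin{example}
\label{ex:first}
On $\bC^3$ consider the functions
\[
\alpha_0=1,\quad \alpha_1=z_1,\quad \alpha_2=z_2,\quad
\alpha_3=z_3,\quad \alpha_4=1-z_2+z_3,
\]
and let $M$ be the set where none of them vanishes. Its Betti
numbers are $1,4,6,3$. A point $z\in M$ determines a polygonal path
in $\bC$ with vertices $\alpha_0(z),\dots,\alpha_4(z)$. Let
$I(z)\subset\{1,2,3,4\}$ record which edges of this path pass
through $0$, and partition $M$ according to $I(z)$.

For real $z$, the set $I(z)$ lists the sign changes of the sequence
$\alpha_i(z)$. The $14$ chambers realize all subsets except
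$\{1,3,4\}$ and $\{2,3,4\}$. Theorem \ref{thm:main} will show that
non-real points give no further subsets and that all $14$ pieces
are contractible. There are $1,4,6$ pieces of codimension $0,1,2$,
indexed by the subsets of these sizes. The three pieces of
codimension $3$ are the chambers indexed by $\{1,2,3\}$,
$\{1,2,4\}$ and $\{1,2,3,4\}$. Their dual cells are two cubes and a
rhombic dodecahedron.
\end{example}

\section{Basic notation}
\label{sec:notation}

\subsection{Stratifications and walls}

\begin{definition}
A \emph{stratification} of a smooth manifold $M$ is a finite
partition into locally closed smooth submanifolds such that, for
each stratum $\Sigma$, the set $\overline\Sigma\setminus\Sigma$ is
a union of strata of smaller dimension. It is \emph{minimal} if all
strata are contractible and, for every $k$, exactly $b_k(M)$ of them
have codimension $k$. It has \emph{smooth walls} if the closure in
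$M$ of each codimension one stratum is a smooth hypersurface
without boundary.
\end{definition}

Contractible spaces are nonempty. No further regularity is
assumed of a stratification.

\subsection{Sails bound to a tree}

Let $\scA=\{H_1,\dots,H_n\}$ be an arrangement in $\bR^\ell$, where
$\ell\geq2$, and let $M=M(\scA)\subset\bC^\ell$ be its complexified
complement. Choose real defining equations $\alpha_i$, with any
signs, and put $\alpha_0=1$. When convenient we regard
$\alpha_0,\dots,\alpha_n$ as linear forms on $\bC^{\ell+1}$, and
$\bC^\ell$ as the affine hyperplane $\{\alpha_0=1\}$.

Let $T$ be a tree with vertices $0,\dots,n$ and edge set $E$. We
denote the ends of an edge $e$ by $e^-$ and $e^+$, with $e^-$ the one
nearer to the root $0$. The \emph{sail} of $e$ is
\[
S_e=\{z\in M\mid \psi_e(z)\in\bR_{<0}\},
\qquad\text{where }\psi_e=\alpha_{e^+}/\alpha_{e^-}.
\]
Put $I(z)=\{e\in E\mid z\in S_e\}$, and for $I\subset E$ put
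\[
S_I=\{z\in M\mid I(z)\supset I\},\qquad
S_I^\circ=\{z\in M\mid I(z)=I\}.
\]
On a chamber $C$ the set $I(z)$ has a constant value $I(C)$, the set
of edges along which the sign of $\alpha_v(C)$ changes. Since $T$ is
connected, $I(C)$ determines $C$.

\section{Minimal stratifications}
\label{sec:main}

\subsection{Main results}

\begin{theorem}
\label{thm:main}
For $\scA$ and $T$ as above, the following are equivalent.
\begin{itemize}
\item[(a)] Every $I\subset E$ with $|I|<\ell$ equals $I(C)$ for some
chamber $C$.
\item[(b)] For every $I\subset E$ with $|I|<\ell$, the set
$S_I^\circ$ is a contractible manifold.
\end{itemize}
If they hold, then so do the following.
\begin{itemize}
\item[(i)] The sails are closed smooth hypersurfaces of $M$, and any
$k\leq\ell$ of them meet transversely. For $|I|\geq\ell$, the set
$S_I$ is the union of the chambers $C$ with $I(C)\supset I$.
\item[(ii)] For $|I|<\ell$, the closure of $S_I^\circ$ in $M$ is the
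smooth submanifold $S_I$, which has codimension $|I|$.
\item[(iii)] The nonempty sets $S_I^\circ$ form a minimal
stratification of $M$. Each stratum contains exactly one chamber.
\end{itemize}
\end{theorem}

Since all closures of strata are smooth, this semialgebraic
stratification satisfies the Whitney conditions. One would like
smooth walls to exist for every arrangement, perhaps given by other
formulas. This is false.

\begin{theorem}
\label{thm:braid}
Let $\ell\geq3$ and $N\geq\max(\ell,10^4)$. Let $\scA$ be the
arrangement cut out by the hyperplanes $x_a=x_b$
$(1\leq a<b\leq N)$ on a generic $\ell$-dimensional affine subspace
of $\bR^N$. Then $M(\scA)$ has no minimal stratification with smooth
walls.
\end{theorem}

\begin{theorem}
\label{thm:maclane}
Let $\omega$ be a primitive cube root of unity. The complement in
$\bC^2$ of the MacLane arrangement
\[
z_1(z_1-1)z_2(z_2-1)(z_2+\omega z_1)(z_2+\omega z_1-\omega-1)
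((\omega+1)z_1+z_2-1)=0
\]
has no minimal stratification with smooth, pairwise transverse walls.
\end{theorem}

A finite subset of $\bC$ can be joined to infinity by disjoint
parallel rays. Together with \cite[Theorem 4.2]{Y} and the last two
theorems, this gives the following.

\begin{corollary}
\label{cor:range}
Let $\mathbb K$ be $\bR$ or $\bC$, and let $\ell\geq1$. The
complement $M(\scA)$ has a minimal stratification with smooth,
pairwise transverse walls for every arrangement $\scA$ in
$\mathbb K^\ell$ if and only if $\ell=1$ or
$(\mathbb K,\ell)=(\bR,2)$.
\end{corollary}

\subsection{Examples}

In the next two examples $T$ is the path $0,1,\dots,n$.

\begin{example}
Let $\ell=2$, and take the numbering and the equations of
\cite[\S3.3]{Y}, all multiplied by $-1$. The chambers called
$C_0,C_1,\dots,C_n$ there realize the empty set and the $n$ single
edges. So (a) holds, and Theorem \ref{thm:main} contains
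\cite[Theorem 4.2]{Y}.
\end{example}

\begin{example}
Let $\ell\geq2$, let $a_1<\dots<a_n$, and let $c_1,\dots,c_n$ be any
real numbers. Put
\[
\alpha_i=x_1+a_ix_2+\dots+a_i^{\ell-1}x_\ell-c_i .
\]
A sequence of $n$ signs with fewer than $\ell$ changes is taken at
$a_1,\dots,a_n$ by a polynomial of degree less than $\ell$. At a
large multiple of its coefficient vector, the $\alpha_i$ have those
signs. Hence (a) holds. These arrangements need not have normal
crossings: every polynomial of degree less than $\ell$ whose graph
contains $m$ of the points $(a_i,c_i)$ gives a point on $m$
hyperplanes.
\end{example}

\begin{remark}
For a path, linear programming duality turns (a) into the statement
that the coefficients of every nontrivial linear relation among
$\alpha_0,\dots,\alpha_n$ change sign at least $\ell$ times. This is
the condition that appears in Karp's work \cite{Ka}.
\end{remark}

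\begin{remark}
For $\ell\geq3$, condition (a) is restrictive. By Lemma
\ref{lem:indep} it forces any $\ell$ of the forms $\alpha_v$ to be
independent. We do not classify all arrangements that admit smooth
walls. In particular, we do not know whether every complex line
arrangement admits them if tangencies are allowed. The constant
$10^4$ has not been optimized.
\end{remark}

\section{Dual complexes and presentations}
\label{sec:dual}

\subsection{Dual cells}
\label{subsec:cells}

Let a manifold $M$ be stratified by contractible strata, and let
$M_k$ be the union of those of codimension at most $k$. This is an
open set, in which the strata $\Sigma$ of codimension $k$ are closed
and have disjoint tubular neighborhoods $\Sigma\times\bR^k$. So, up
to homotopy, $M_k$ is obtained from $M_{k-1}$ by attaching one small
normal $k$-disc for each $\Sigma$. In particular there are at least
$b_k(M)$ strata of codimension $k$.

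The groups $H_k(M_k,M_{k-1};\bZ)$ form the cellular chain complex.
An open union of strata $O$ corresponds to the subcomplex spanned by
its strata. If the stratification is minimal, the differentials
vanish. After orienting the discs we then get a dual basis
$(u_\Sigma)$ of $H^*(M;\bZ)$, and
\begin{equation}
\label{eq:support}
u_\Sigma|_O=0\quad\text{if $O$ is an open union of strata and }
\Sigma\not\subset O.
\end{equation}

\subsection{The complex dual to the sails}

This subsection is an application of Theorem \ref{thm:main} and is
not used later. Assume (a). Let $K$ be the $(\ell-1)$-skeleton of the
torus $\bT=\bR^E/\bZ^E$, with its standard cell structure.

Let $C$ be a chamber with $|I(C)|\geq\ell$, and fix $x\in C$. For
$e\in I(C)$ let $w_e\in(\bR^\ell)^*$ be the differential of
$\log|\psi_e|$ at $x$. By (i), any $\ell$ of the $w_e$ are
independent. Hence the proper faces of the zonotope
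$Z_C=\sum_{e\in I(C)}[0,w_e]$ are parallelepipeds. Each point of
$\partial Z_C$ is uniquely of the form $\sum\tau_ew_e$ with
$0\leq\tau_e\leq1$, and fewer than $\ell$ of the $\tau_e$ lie in
$(0,1)$. Setting $\tau_e=0$ for $e\notin I(C)$, we obtain a map
$\tau:\partial Z_C\to K$.

\begin{corollary}
\label{cor:zonotope}
Under condition (a), $M(\scA)$ is homotopy equivalent to the minimal
CW complex obtained from $K$ by attaching the zonotopes $Z_C$, for
$|I(C)|\geq\ell$, along the maps $\tau$.
\end{corollary}

\begin{proof}
Let $\bT'\subset\bT$ consist of the points with fewer than $\ell$
coordinates equal to $1/2$. It deformation retracts onto $K$.
Stratify it into open cubes according to which coordinates equal
$1/2$. The map $\Phi=(\arg\psi_e/2\pi)_e:M_{\ell-1}\to\bT'$ is
transverse to these strata, and their preimages are the sets
$S_I^\circ$. It takes normal discs to normal discs, so it is a
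homotopy equivalence by induction on the codimension.

The cell dual to $C$ is attached along $y\mapsto x+\ii\eps y$, where
$y\in S^{\ell-1}$. Under $\Phi$, the $e$-th coordinate of this map
is $\frac12+\frac{\eps}{2\pi}w_e(y)+O(\eps^2)$ for $e\in I(C)$, and
$O(\eps)$ otherwise. There is $\delta>0$ such that, for each $y$,
fewer than $\ell$ of the $|w_e(y)|$ are below $\delta$. So for small
$\eps$ a linear homotopy in $\bT'$ removes the error terms.

The cell decomposition of $S^{\ell-1}$ by the hyperplanes $w_e=0$ is
dual to $\partial Z_C$. Let $h:S^{\ell-1}\to\partial Z_C$ identify
the two barycentric subdivisions. Then $\tau_e(h(y))-\frac12$ has
the sign of $w_e(y)$. A second linear homotopy in $\bT'$ therefore
leads to $\tau\circ h$.
\end{proof}

For $\ell=2$, the boundaries of the polygons $Z_C$ give relations of
the form found in \cite[Theorem 5.3]{Y}. Skeleta of tori appear in
Hattori's theorem on generic arrangements \cite{Ha}, and zonotopal
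cells in Salvetti's complex \cite{Sa}, which is not minimal.

\subsection{Relations coming from smooth walls}

Now let $M$ be any connected manifold with a minimal stratification
with smooth walls $S_1,\dots,S_n$. Let $\eta_i$ be a loop in $M_1$,
based in the open stratum, which crosses $S_i$ once, transversely,
and misses the other walls. These loops freely generate
$F=\pi_1(M_1)$. Let $\theta_1,\dots,\theta_n$ be the dual basis of
$H^1(M;\bZ)$. Here and in \S\ref{sec:obstruction}, the letter
$\Sigma$ denotes a stratum of codimension two, and
\[
B(\Sigma)=\{i\mid \Sigma\subset S_i\}.
\]

\begin{proposition}
\label{prop:relators}
We have $\pi_1(M)=\langle\eta_1,\dots,\eta_n\mid r_\Sigma\rangle$,
where $r_\Sigma$ is the boundary of the cell dual to $\Sigma$, and
the following hold.
\begin{itemize}
\item[(1)] The word $r_\Sigma$ contains each of $\eta_i$ and
$\eta_i^{-1}$ exactly once for $i\in B(\Sigma)$, and no other letters.
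\item[(2)] If the walls are pairwise transverse, then
$r_\Sigma=y_1\cdots y_k\,y_1^{-1}\cdots y_k^{-1}$, where each $y_j$
is a generator or the inverse of one.
\item[(3)] $\theta_i\cup u_\Sigma=0$ in $H^3(M;\bZ)$ for all
$i\in B(\Sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
The presentation comes from \S\ref{subsec:cells}. Take a small
$2$-disc $D$ transverse to $\Sigma$ at a point $p$. Then
$D\setminus\{p\}\subset M_1$, and $D$ meets only the walls $S_i$ with
$i\in B(\Sigma)$. For these, $T_p\Sigma\subset T_pS_i$. So $D$ is
transverse to $S_i$, and $D\cap S_i$ is a smooth arc through $p$. A
small circle about $p$ crosses each arc exactly twice, and
$r_\Sigma$ is the word recording these crossings. The two exponents
of $\eta_i$ are opposite, because the cellular differentials vanish.
This proves (1). If the walls are pairwise transverse, the arcs have
distinct tangent lines. The circle then crosses them twice in the
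same order, which gives (2).

By \eqref{eq:support}, the nonzero class $\theta_i$ vanishes on
$M\setminus S_i$. Hence $H^1(M,M\setminus S_i;\bZ)\neq0$, and by the
Thom isomorphism the connected hypersurface $S_i$ is two-sided. So
the inclusion of a tubular neighborhood $O$ of $S_i$ in $M$ is
homotopic to a map into $M\setminus S_i$. If $i\in B(\Sigma)$, then
$u_\Sigma$ vanishes on $M\setminus S_i$ by \eqref{eq:support}, and
therefore on $O$. Thus $\theta_i$ and $u_\Sigma$ vanish respectively
on two open sets which cover $M$. Their product is zero.
\end{proof}

Say that $i,j\in B(\Sigma)$ \emph{interlace} in $r_\Sigma$ if the
occurrences of $\eta_i^{\pm1}$ and $\eta_j^{\pm1}$ alternate. Write
\begin{equation}
\label{eq:aij}
r_\Sigma\equiv\prod_{i<j}[\eta_i,\eta_j]^{a_{ij}(\Sigma)}
\pmod{[F,[F,F]]}.
\end{equation}
Deleting all other letters shows that $a_{ij}(\Sigma)=\pm1$ if $i$
and $j$ interlace, and that $a_{ij}(\Sigma)=0$ otherwise. The number
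$a_{ij}(\Sigma)$ is the degree with which the cell dual to $\Sigma$
is mapped to $S^1\times S^1$ by $(\theta_i,\theta_j)$. This gives the
usual formula
\begin{equation}
\label{eq:cup}
\theta_i\cup\theta_j=\sum_\Sigma a_{ij}(\Sigma)\,u_\Sigma\qquad(i<j).
\end{equation}

\begin{lemma}
\label{lem:interlace}
The word $r_\Sigma$ lies in the normal closure of the commutators
$[\eta_i,\eta_j]$ for which $i$ and $j$ interlace in $r_\Sigma$.
\end{lemma}

\begin{proof}
Choose a generator whose two occurrences are closest together. Every
letter between them interlaces with it. So modulo these commutators
the two occurrences cancel. The other interlacings are unchanged,
and we can repeat until the word is empty.
\end{proof}

\section{Obstructions to smooth walls}
\label{sec:obstruction}

\subsection{Proof of Theorem \ref{thm:maclane}}

Let $G^+$ and $G^-$ be the fundamental groups of the complements for
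$\omega$ and for $\overline\omega$. Rybnikov \cite[Theorem 3.1]{Ry}
proved that no isomorphism $G^+\to G^-$ takes the homology class of
each meridian to that of the corresponding meridian; see also
\cite{ACCM}.

Suppose there were a stratification as in the theorem. By Proposition
\ref{prop:relators}(2), the substitution $\eta_i\mapsto\eta_i^{-1}$
takes every relator to a cyclic permutation of itself. It therefore
defines an automorphism of $G^+$ acting as $-1$ on $H_1$. Complex
conjugation gives an isomorphism $G^+\to G^-$ which takes each
meridian class to minus the corresponding class. The composite
contradicts Rybnikov's theorem. \qed

\subsection{Smooth walls force generators to commute}

Let $\Conf_N\subset\bC^N$ be the complement of the hyperplanes
$z_a=z_b$. Its fundamental group is the pure braid group $P_N$, which
is residually nilpotent \cite{FR}. For the rest of this section
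$n=\binom N2$. By Arnold's theorem \cite{Ar}, $H^*(\Conf_N;\bZ)$ is
the ring of rational differential forms generated by the
$\omega_{ab}=\frac1{2\pi\ii}\,d\log(z_a-z_b)$. It is the quotient of
the exterior algebra on the $\omega_{ab}$ by the ideal generated by
the $\binom N3$ linearly independent elements
\begin{equation}
\label{eq:arnold}
\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ac}+\omega_{ac}\omega_{ab}.
\end{equation}
Let $(\gamma_{ab})$ be the basis of $H_1$ dual to $(\omega_{ab})$. We
abbreviate $H^k(\Conf_N;\bC)$ to $H^k$. The next lemma is known from
the computation of resonance varieties \cite{CS}.

\begin{lemma}
\label{lem:isotropic}
There are no three linearly independent elements of $H^1$ whose
pairwise products vanish.
\end{lemma}

\begin{proof}
Suppose there are, and let $v_{ab}\in\bC^3$ be the vector of their
coefficients at $\omega_{ab}$. For distinct $a,b,c,d$, the elements
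$\gamma_{ab}\wedge\gamma_{cd}$ and
$(\gamma_{ab}+\gamma_{ac}+\gamma_{bc})\wedge\gamma_{ab}$ annihilate
all the elements \eqref{eq:arnold}. Hence
\[
v_{ab}\wedge v_{cd}=0,\qquad (v_{ab}+v_{ac}+v_{bc})\wedge v_{ab}=0.
\]
Choose three independent vectors among the $v_{ab}$. Their index
pairs meet pairwise, so two of them are $v_{ab}$ and $v_{ac}$. The
sum $v_{ab}+v_{ac}+v_{bc}$ is proportional to both, and so is zero.
Thus the third vector is not $v_{bc}$, and it must be some $v_{ad}$.
But then $v_{ad}\wedge(v_{ab}+v_{ac})=-v_{ad}\wedge v_{bc}=0$, a
contradiction.
\end{proof}

\begin{proposition}
\label{prop:upper}
Let $M$ be a generic section of $\Conf_N$ of dimension $\ell\geq3$.
If $M$ has a minimal stratification with smooth walls, then at most
$15\binom N3$ pairs of the generators $\eta_1,\dots,\eta_n$ of
$\pi_1(M)=P_N$ fail to commute.
\end{proposition}

\begin{proof}
By the Lefschetz theorem \cite{HL}, the pair $(\Conf_N,M)$ is
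$3$-connected. So the inclusion induces isomorphisms on $\pi_1$ and
on cohomology in degrees at most $2$, and an injection on cohomology
in degree $3$. We may therefore regard $\theta_i$ and $u_\Sigma$ as
rational forms on $\bC^N$ which satisfy \eqref{eq:cup} and
Proposition \ref{prop:relators}(3).

\medskip\noindent
\emph{Step 1: a block decomposition.}
View the $\theta_i$ as nonzero vectors over the field
$L=\bC(z_1,\dots,z_N)$. Call a pair $\{i,j\}$ \emph{null} if
$\theta_i\wedge\theta_j=0$, that is, if the two vectors are
proportional over $L$. By Lemma \ref{lem:isotropic}, distinct null
pairs are disjoint. A \emph{line} is a set of the form
\[
\lambda=\{k\mid\theta_k\in L\theta_i+L\theta_j\},
\]
where $\{i,j\}$ is not null. Every non-null pair lies in exactly one
line.

The products $\theta_i\theta_j$ generate the integral cohomology in
degree $2$. By \eqref{eq:cup}, the matrix $(a_{ij}(\Sigma))$, with
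columns indexed by pairs and rows by strata, is therefore surjective
over $\bZ$. Its zero columns are the null pairs. Since no row is
zero, each $B(\Sigma)$ contains a non-null pair. The $1$-forms
annihilating the nonzero $2$-form $u_\Sigma$ form an $L$-vector
space of dimension at most $2$. By Proposition
\ref{prop:relators}(3), it follows that $B(\Sigma)$ is contained in
a unique line $\lambda(\Sigma)$.

Thus, once the zero columns are removed, the matrix is block
diagonal with one block for each line $\lambda$. The columns of this
block are the non-null pairs in $\lambda$, and its rows are the
$\Sigma$ with $\lambda(\Sigma)=\lambda$. Each block is surjective
over $\bZ$. Let $q_\lambda$ be its number of columns. Let
$R_\lambda\subset\bigwedge^2H^1$ be its kernel, and put
$d_\lambda=\dim R_\lambda$. The kernel $R$ of
$\bigwedge^2H^1\to H^2$ is the direct sum of the $R_\lambda$ and the
span of the null pairs. If $\nu$ is the number of null pairs, then
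\begin{equation}
\label{eq:defect}
\nu+\sum_\lambda d_\lambda=\binom N3 .
\end{equation}

\medskip\noindent
\emph{Step 2: if $d_\lambda=0$, then $\eta_i$ and $\eta_j$ commute
for every non-null pair in $\lambda$.}
Let $Q\subset F$ be the normal closure of the commutators of these
pairs. They generate the abelian group $Q/[F,Q]$, and they are
independent in $[F,F]/[F,[F,F]]$. So they form a basis of $Q/[F,Q]$.
If $\lambda(\Sigma)=\lambda$, each pair interlacing in $r_\Sigma$ is
a non-null pair in $\lambda$. Hence $r_\Sigma\in Q$ by Lemma
\ref{lem:interlace}, and its coordinates in $Q/[F,Q]$ are the
$a_{ij}(\Sigma)$ by \eqref{eq:aij}. Since $d_\lambda=0$, the block
is invertible over $\bZ$, so these relators generate $Q/[F,Q]$. The
image $\overline Q$ of $Q$ in $P_N$ therefore satisfies
$\overline Q=[P_N,\overline Q]$. It is trivial by residual
nilpotence.

\medskip\noindent
\emph{Step 3: if $d_\lambda\geq1$, then $q_\lambda\leq15d_\lambda$.}
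Put $m=|\lambda|$. Since $q_\lambda\leq\binom m2$, we may assume
$m\geq7$. Let $W\subset H^1$ be the span of the $\theta_i$ with
$i\in\lambda$. Any three of these forms have zero product. As the
ideal of relations is generated in degree $2$, we have
$\bigwedge^3W\subset R\wedge H^1$. Apply the projection $p:H^1\to W$
which kills the other $\theta_i$. It gives
$\bigwedge^3W\subset p(R)\wedge W$. Now $p$ kills $R_\mu$ for
$\mu\neq\lambda$, and $\lambda$ contains at most $m/2$ null pairs.
Hence
\[
\binom m3\leq m\Bigl(d_\lambda+\frac m2\Bigr),
\qquad\text{that is,}\qquad d_\lambda\geq\frac{m^2-6m+2}6 .
\]
For $m\geq7$ this implies $15d_\lambda\geq\binom m2$.

\medskip
By Steps 2 and 3, the number of non-commuting pairs is at most
$\nu+15\sum_\lambda d_\lambda$. Now use \eqref{eq:defect}.
\end{proof}

\subsection{From generators to curves}

Regard $P_N$ as the pure mapping class group of a disc $D$ with $N$
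marked points. By a \emph{curve} we mean a simple closed curve $c$ in
the interior of $D$ which avoids the marked points and encloses at
least two of them. Let $D(c)$ be the closed disc it bounds, and let
$A(c)$ be the set of marked points in $D(c)$. The Dehn twist about
$c$ has homology class
\[
[c]=\sum_{\{a,b\}\subset A(c)}\gamma_{ab}.
\]

We recall some standard facts from \cite{BLM,Iv,FM}. Each $g\in P_N$
has a canonical reduction system $\sigma(g)$. This is a family of
disjoint, pairwise non-isotopic curves, defined up to isotopy, with
$\sigma(hgh^{-1})=h\sigma(g)$. Its members have geometric intersection
number zero with every curve whose isotopy class is fixed by $g$.
A member $c$ of such a family is determined by $A(c)$. So a pure braid
preserving the family preserves each curve and each complementary
piece.

For a piece $Y$, let $\Gamma(Y)$ be the pure mapping class group of
its interior, viewed as a punctured sphere. This group is
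torsion-free. Hence on each piece of $\sigma(g)$ the braid $g$
induces either the identity or a pseudo-Anosov class. The centralizer
in $\Gamma(Y)$ of a pseudo-Anosov class is infinite cyclic. Finally,
the pure braids supported on $Y$ form a group generated by Dehn
twists about curves in $Y$. It maps onto $\Gamma(Y)$, and the kernel
is generated by the twists about the boundary curves of $Y$.

\begin{lemma}
\label{lem:curves}
Let $\eta_1,\dots,\eta_n$ generate $P_N$. Then there are curves
$c_1,\dots,c_n$ such that $[c_1],\dots,[c_n]$ is a basis of
$H_1(P_N;\bQ)$, and $c_i\cap c_j=\emptyset$ whenever $i\neq j$ and
$\eta_i$ commutes with $\eta_j$.
\end{lemma}

\begin{proof}
For each isotopy class of piece $Y$ and each centralizer
$Z\subset\Gamma(Y)$ of a pseudo-Anosov class, fix a pure braid
$f_{Y,Z}$ supported on $Y$ which induces a generator of $Z$. Define
the \emph{factors} of $g\in P_N$ to be the twists about the curves of
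$\sigma(g)$, the twist about the boundary of $D$, and the braids
$f_{Y,Z}$ belonging to the pseudo-Anosov classes induced by $g$. Then
$g$ is a product of powers of its factors.

Suppose that $g$ and $h$ commute. Then $h$ fixes the curves of
$\sigma(g)$, and $g$ fixes those of $\sigma(h)$. So
$\sigma(g)\cup\sigma(h)$ can be realized by disjoint curves. A
pseudo-Anosov class fixes no essential non-peripheral curve.
Therefore the pseudo-Anosov pieces of $g$ and of $h$ are pieces of
$\sigma(g)\cup\sigma(h)$. If $g$ and $h$ share such a piece, the two
induced classes commute, so they have the same centralizer and give
the same factor. We conclude that a factor of $g$ and a factor of $h$
either are equal or have disjoint supports up to isotopy.

The classes of the $\eta_i$ form a basis of $H_1(P_N;\bQ)$. By
multilinearity of the determinant, we can choose a factor $g_i$ of
each $\eta_i$ so that the classes of the $g_i$ again form a basis. In
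particular the $g_i$ are distinct. Write each $g_i$ as a product of
powers of twists about curves in its support, and use multilinearity
again. This gives curves $c_i$ whose classes form a basis, with
intersection number zero for commuting pairs. They are pairwise
non-isotopic. It remains to put them in minimal position.
\end{proof}

\subsection{Many generators do not commute}

\begin{proposition}
\label{prop:lower}
Let $N\geq5$ and let $\eta_1,\dots,\eta_n$ generate $P_N$. The number
$m$ of non-commuting pairs satisfies
\begin{equation}
\label{eq:lower}
\binom N5\leq\bigl(1+\sqrt{6m}\bigr)\binom{N-2}3+3m(N-4).
\end{equation}
In particular $m\geq\kappa n^2$ for an absolute constant $\kappa>0$.
\end{proposition}

\begin{proof}
Take curves as in Lemma \ref{lem:curves}. Let $\deg(c_i)$ be the
number of other curves of the family which meet $c_i$. Then
$\sum_i\deg(c_i)\leq2m$.

Fix a curve $c$ of the family, and put $A=A(c)$ and $k=|A|$. The
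curves contained in $D(c)$, including $c$, have classes in the span
of the $\gamma_{ab}$ with $a,b\in A$. So there are at most
$\binom k2$ of them. If $c'$ is disjoint from $D(c)$, then $A(c')$
either contains $A$ or is disjoint from it. Hence $[c']$ lies in the
span of
\[
[c],\qquad \gamma_{ab}\ \ (a,b\notin A),\qquad
\sum_{a\in A}\gamma_{ab}\ \ (b\notin A).
\]
So there are at most $\binom{N-k+1}2$ such curves $c'$. All the
remaining curves meet $c$, and therefore
\[
\deg(c)\geq\binom N2-\binom k2-\binom{N-k+1}2=(k-1)(N-k).
\]

Call $c$ \emph{small} if $k\leq2N/3$, and \emph{large} otherwise.
If $c$ is small, then $\binom k2\leq(k-1)(N-k)$, so at most $\deg(c)$
curves lie inside $c$. If $c$ is large, then
$\binom{N-k+1}2\leq(k-1)(N-k)$, so at most $\deg(c)$ curves lie
outside $c$. When the discs of two curves meet, the curves either
meet or are nested. Charge a nested pair of small curves to the outer
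one, and a nested pair of large curves to the inner one. It follows
that at most $3m$ pairs of small curves have intersecting discs, and
likewise for large curves. But any two large curves enclose a common
marked point. So the number $b$ of large curves satisfies
$\binom b2\leq3m$, whence $b\leq1+\sqrt{6m}$.

A nonzero term in the determinant of the classes $[c_i]$ gives a
bijection from the curves to the pairs of marked points, under which
the pair assigned to $c_i$ lies in $A(c_i)$. Join this pair by an arc
in $D(c_i)$. We obtain a continuous map from the complete graph $K_N$
to the plane. Under any continuous map from $K_5$ to the plane, the
images of some two vertex-disjoint edges meet \cite{vK}. So every set
of five marked points contains either the pair of a large curve, or
two disjoint pairs belonging to small curves with intersecting discs.
The first case covers at most $b\binom{N-2}3$ sets, and the second
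at most $3m(N-4)$. This proves \eqref{eq:lower}. The last assertion
follows, since $m\geq1$ for every $N\geq5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}

Suppose there were a minimal stratification with smooth walls. By
Proposition \ref{prop:upper}, inequality \eqref{eq:lower} would hold
with $m\leq\frac52N(N-1)(N-2)$. Then $\sqrt{6m}\leq(N-1)\sqrt{15N}$.
Dividing \eqref{eq:lower} by $\binom N5$ gives
\[
1\leq\frac{20}{N(N-1)}+20\sqrt{\frac{15}N}+\frac{900}{N-3}.
\]
For $N\geq10^4$ the right side is less than $0.87$, a contradiction.
\qed

\section{Proof of the main theorem}
\label{sec:proof}

We now prove Theorem \ref{thm:main}. Suppose first that (b) holds,
and let $|I|<\ell$. Complex conjugation acts on the contractible
manifold $S_I^\circ$. It has a fixed point, because there is no
finite-dimensional $K(\bZ/2,1)$. This point lies in a chamber $C$
with $I(C)=I$. So (b) implies (a).

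From now on we assume (a), and we prove (b) and (i)--(iii).

\subsection{Transversality}

For $e\in E$ and $t\geq0$, put
\[
\beta_{e,t}=\alpha_{e^+}+t\,\alpha_{e^-}.
\]
At a point $z$ with $\alpha_{e^-}(z)\neq0$, we have $\psi_e(z)=-t$ if
and only if $\beta_{e,t}(z)=0$. In that case
\begin{equation}
\label{eq:dpsi}
(d\psi_e)_z=d\beta_{e,t}/\alpha_{e^-}(z).
\end{equation}

\begin{lemma}
\label{lem:indep}
Choose $t_e\geq0$ for each edge $e$. Then any $k\leq\ell$ of the
linear forms $\alpha_0$ and $\beta_{e,t_e}$ $(e\in E)$ are linearly
independent.
\end{lemma}

\begin{proof}
The forms are real, so it is enough to exclude a relation with
exactly $k$ nonzero real coefficients, where $1\leq k\leq\ell$.
Expand such a relation as $\sum_vp_v\alpha_v=0$. Label $\alpha_0$ by
the vertex $0$, and $\beta_{e,t_e}$ by $e^+$. These labels are
distinct. If $v$ is the label of one of the $k$ forms and is as far
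from the root as possible, then $p_v\neq0$. So $p\neq0$.

Assign each vertex $v$ with $p_v\neq0$ to one of the $k$ forms which
involves $\alpha_v$ and whose coefficient has the sign of $p_v$. This
divides the support of $p$ into at most $k$ classes. Each class is a
single vertex or the two ends of an edge, and $p$ has constant sign
on it. By adjoining one adjacent vertex at a time, enlarge the
classes to a partition of all the vertices into at most $k$ subtrees.
Give each vertex the sign of its class.

The resulting sign vector changes along at most $k-1<\ell$ edges. By
(a), it is the sign vector of $(\alpha_v(x))_v$ for some
$x\in\bR^{\ell+1}$. Then $\sum_vp_v\alpha_v(x)>0$, a contradiction.
\end{proof}

Let $z\in S_J$ with $|J|\leq\ell$, and put $t_e=-\psi_e(z)$ for
$e\in J$. The forms $\beta_{e,t_e}$ are independent and vanish at
$z$. So they remain independent on $\ker\alpha_0$, which is a
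complement of $\bC z$ in $\bC^{\ell+1}$. By \eqref{eq:dpsi}, the map
$(\psi_e)_{e\in J}$ is a submersion at $z$. This gives smoothness and
transversality.

If $|J|=\ell$, then $\bC z$ is the common kernel of $\ell$ real
forms. Since $\alpha_0(z)=1$, the point $z$ is real. This proves (i).
If $|I|<\ell$ and $e\notin I$, then $S_{I\cup\{e\}}$ is a closed
hypersurface of $S_I$. This proves (ii).

\subsection{Two homotopy lemmas}

We use the following standard fact about gluing. If a manifold is the
union of open sets $Y_1$ and $Y_2$, and $Y_1\cap Y_2\to Y_2$ is a
homotopy equivalence, then so is $Y_1\to Y_1\cup Y_2$.

\begin{lemma}
\label{lem:fibers}
Let $B$ be a contractible manifold, possibly with boundary, let $P$
be a manifold, and let $Y\subset B\times P$ be open. If each fiber
$Y_b\to P$ is a homotopy equivalence, then so is the projection
$Y\to P$.
\end{lemma}

\begin{proof}
The homotopy fiber of $Y\to P$ over $p$ is an open subset of the
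product of $B$ with the space of paths in $P$ ending at $p$. Its
projection to $B$ is therefore a Serre microfibration, and by
hypothesis its fibers are weakly contractible. By a lemma of Weiss
\cite[Lemma 2.2]{We}, such a map is a Serre fibration, and hence a
weak equivalence. So all homotopy fibers of $Y\to P$ are weakly
contractible, and Whitehead's theorem applies.
\end{proof}

\begin{lemma}
\label{lem:slit}
Let $X$ be a manifold, and let $\psi:X\to\bC$ be a smooth map which
is a submersion along $N=\psi^{-1}(\bR_{\leq0})$. If
$\partial N=\psi^{-1}(0)\to N$ is a homotopy equivalence, then so is
$X\setminus N\to X$.
\end{lemma}

\begin{proof}
Enlarge $N$ to a hypersurface $N'$ without boundary by adding a
collar $\partial N\times[0,1)$ inside $\psi^{-1}(\bR_{\geq0})$. It is
two-sided, so it has an open tubular neighborhood $O=N'\times\bR$.
The set $O\setminus N$ is the union of the two open sets
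\[
O_\pm=\{(p,s)\in N'\times\bR\mid \pm s>0\text{ or }p\notin N\}.
\]
Both include into $O$ as homotopy equivalences. By hypothesis, so
does $O_+\cap O_-=(N'\setminus N)\times\bR$. Hence
$O\setminus N\to O$ is a homotopy equivalence. Now apply the gluing
fact to $X=(X\setminus N)\cup O$.
\end{proof}

\subsection{Non-real points}

Let $J\subset E$ with $|J|<\ell$, and let $t\in\bR_{\geq0}^J$. By
Lemma \ref{lem:indep},
\[
A(J,t)=\{z\in\bC^\ell\mid\beta_{e,t_e}(z)=0\text{ for }e\in J\}
\]
is the complexification of a real affine space of dimension
$d=\ell-|J|\geq1$. Let $A^*(J,t)$ be its set of non-real points. When
$t$ ranges over a convex set $B$, these real affine spaces form a
trivial bundle. So the family of pairs $(A(J,t),A^*(J,t))$ can be
identified with $B\times(\bC^d,\bC^d\setminus\bR^d)$.

Let $T'\subset T$ be a subtree containing the root, and suppose that
$t_e>0$ for all edges $e\in J$ of $T'$. Define $X(T';J,t)$ to be the
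set of $z\in A^*(J,t)$ such that
\begin{itemize}
\item $\alpha_v(z)\neq0$ for all vertices $v$ of $T'$, and
\item $\psi_e(z)\notin\bR_{<0}$ for all edges $e\notin J$ of $T'$.
\end{itemize}
It is open in $A^*(J,t)$.

\begin{proposition}
\label{prop:nonreal}
The inclusion $X(T';J,t)\to A^*(J,t)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We use induction on the size of $T'$, for all $J$ and $t$ at once. If
$T'$ consists of the root, the two sets are equal. Otherwise choose
an edge $e$ such that $e^+$ is a leaf of $T'$, and let $T''$ be
obtained by deleting this leaf. Put $X'=X(T';J,t)$ and
$X''=X(T'';J,t)$. It suffices to show that $X'\to X''$ is a homotopy
equivalence.

If $e\in J$, then $\alpha_{e^+}=-t_e\alpha_{e^-}$ on $A(J,t)$, with
$t_e>0$. So $X'=X''$.

Suppose that $e\notin J$. The function $\psi_e$ is holomorphic on
$X''$, and
\[
X'=X''\setminus N,\qquad
N=\{z\in X''\mid\psi_e(z)\in\bR_{\leq0}\}.
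\]
If $|J|=\ell-1$, a point of $N$ is annihilated by $\ell$ independent
real forms, and so is real. Hence $N$ is empty in this case.

Let $|J|\leq\ell-2$. By Lemma \ref{lem:indep}, the form $\beta_{e,s}$
is nonconstant on $A(J,t)$ for every $s\geq0$. So $\psi_e$ is a
submersion along $N$, by \eqref{eq:dpsi}. The map
$z\mapsto(-\psi_e(z),z)$ identifies $N$ with an open subset of the
trivial bundle over $\bR_{\geq0}$ whose fiber at $s$ is
$A^*(J\cup\{e\},(t,s))$. The fiber of $N$ at $s$ is
\[
X(T'';J\cup\{e\},(t,s)).
\]
The induction hypothesis applies to this set, including when $s=0$,
because $e$ is not an edge of $T''$. By Lemma \ref{lem:fibers}, the
inclusion of each fiber in $N$ is a homotopy equivalence. In
particular this holds for the fiber $\partial N$ at $s=0$, and Lemma
\ref{lem:slit} completes the induction.
\end{proof}

\subsection{Contractibility and minimality}

Let $|I|<\ell$, and put $d=\ell-|I|$ and $B=\bR_{>0}^I$. The map
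$z\mapsto((-\psi_e(z))_{e\in I},z)$ identifies $S_I^\circ$ with an
open subset of the family of spaces $A(I,t)$ over $B$, that is, of
$B\times\bC^d$.

Let $Y$ be the set of non-real points of $S_I^\circ$. Its fiber over
$t$ is $X(T;I,t)$. By Proposition \ref{prop:nonreal} and Lemma
\ref{lem:fibers}, taking the imaginary part in $\bC^d$ is a homotopy
equivalence
\[
Y\longrightarrow\bR^d\setminus\{0\}.
\]
By (a), the real points of $S_I^\circ$ form a chamber $C$. It is
contractible, and it is open in $B\times\bR^d$. Choose a continuous
function $\eps:C\to\bR_{>0}$ so small that
\[
O=\{(t,x+\ii y)\mid(t,x)\in C,\ |y|<\eps(t,x)\}
\]
is contained in $S_I^\circ$. Then $O$ is open and contractible, and
the imaginary part is also a homotopy equivalence
$O\cap Y\to\bR^d\setminus\{0\}$. So $O\cap Y\to Y$ is a homotopy
equivalence. By the gluing fact, so is $O\to O\cup Y=S_I^\circ$. This
proves (b).

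For $|I|\geq\ell$, statement (i) shows that $S_I^\circ$ is empty or a
single chamber. A chamber is closed in $M$ and has codimension
$\ell$. Together with (ii) and (b), this shows that the nonempty sets
$S_I^\circ$ form a stratification by contractible strata, each
containing exactly one chamber. The number of chambers is
$\sum_kb_k(M)$, by the theorems of Zaslavsky and Orlik--Solomon (see
\cite{OT}). By \S\ref{subsec:cells}, there are at least $b_k(M)$
strata of codimension $k$. So equality holds for every $k$. This
proves (iii), and the proof of Theorem \ref{thm:main} is complete.
\qed

\end{document}
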